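# The entropy-balance Cahn–Hilliard system: existence at critical growth, uniqueness in two dimensions, blow-up and non-uniqueness in three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colli and Kurima proved global existence of weak solutions for a Cahn–Hilliard system coupled to an entropy balance. We extend their theorem to coupling functions of critical growth and to unbounded temperature data, and we remove their coercivity assumption on the potential. We then settle the uniqueness question under their hypotheses. Temperature and phase are unique in the viscous case and in dimensions one and two. In the remaining case, three dimensions without viscosity, uniqueness is false: we construct a solution with smooth initial data whose temperature blows up in finite time and which has two different continuations.

## 1. The problem and the results

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a smooth bounded domain with boundary $\Gamma$, and let $\Omega_T=\Omega\times(0,T)$. For $\tau\ge0$ consider

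$$
\begin{aligned}
&\partial_t(\ln\theta+\lambda(\varphi))-\Delta\theta=f,\qquad \varphi_t=\Delta\mu,\\
&\mu=\tau\varphi_t-\Delta\varphi+\xi+\sigma'(\varphi)-\lambda'(\varphi)\theta,\qquad \xi\in\beta(\varphi),\\
&\partial_\nu\theta+\alpha(\theta-\theta_\Gamma)=\partial_\nu\mu=\partial_\nu\varphi=0\quad\text{on }\Gamma,
\end{aligned}\tag{P}
$$

with initial data $\theta_0,\varphi_0$. The three positive physical constants of [CK] have been set to $1$ by rescaling time, the unknowns and the nonlinearities.

Write $H=L^2(\Omega)$ with norm $\|\cdot\|$, $V=H^1(\Omega)$, and $H^2_N=\{v\in H^2:\partial_\nu v=0\}$. We abbreviate $L^p(0,T;Y)$ to $L^p(Y)$. Define the isomorphism $A:V\to V^*$ and the source $g$ by

$$\langle A\theta,v\rangle=\int_\Omega\nabla\theta\cdot\nabla v+\int_\Gamma\alpha\theta v,\qquad \langle g,v\rangle=\int_\Omega fv+\int_\Gamma\alpha\theta_\Gamma v .$$

As in [CK], a *weak solution* has $\theta>0$ and

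$$\theta,\mu\in L^2(V),\quad \xi\in L^2(H),\quad \varphi\in H^1(V^*)\cap L^\infty(V)\cap L^2(H^2_N),$$
$$\ln\theta,\ \lambda(\varphi)\in L^\infty(H),\qquad s:=\ln\theta+\lambda(\varphi)\in H^1(V^*).$$

If $\tau>0$, one also requires $\varphi\in H^1(H)$ and $\lambda(\varphi)\in H^1(V^*)$. The equations $s_t+A\theta=g$ and $\varphi_t=\Delta\mu$ hold in $V^*$, the relations for $\mu$ and $\xi$ hold a.e., and $s,\varphi$ take their initial values.

Throughout we assume:

**(H1)** $\beta=\partial\hat\beta$, where $\hat\beta:\mathbb R\to[0,\infty]$ is convex and lower semicontinuous with $\hat\beta(0)=0$. The function $\sigma'$ is Lipschitz, and $\alpha$ lies between two positive constants. Moreover $f\in L^2(\Omega_T)$, $\varphi_0\in V$, $\hat\beta(\varphi_0)\in L^1$, and the mean $m_0$ of $\varphi_0$ lies in $\operatorname{int}D(\beta)$.

### Previous results

**Theorem CK** ([CK, Theorems 2.1 and 2.2]). *Assume (H1) and:*

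- *$\hat\beta(r)/r^2\to\infty$ as $|r|\to\infty$;*
- *$\lambda'$ is Lipschitz;*
- *$\theta_0$ and $\theta_\Gamma$ lie between two positive constants.*

*Then (P) has a weak solution for every $\tau\ge0$.*

This is the best existence result for (P) that I know. Earlier, Gilardi and Rocca [GR] studied well-posedness with a Dirichlet condition for $\theta$. According to [CK], they need $\lambda$ itself to be Lipschitz when $\tau=0$. Well-posedness of the non-conserved analogue is in [BCFG, Gi]. Kurima [K] later proved existence for a nonlocal version and its convergence to the local one. The recent solvability and weak–strong uniqueness results [GGKT, BF] concern different non-isothermal models. I know of no earlier blow-up or non-uniqueness result for $(\theta,\varphi)$ in (P).

### New results

**Theorem 1 (existence).** *Assume (H1) and:*

**(H2)** *$\lambda\in C^1(\mathbb R)$ and $|\lambda'(r)|^3\le C(1+|r|^m+\hat\beta(r))$, where $m=6$ if $d=3$, and $m<\infty$ is arbitrary if $d\le2$.*

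**(H3)** *$\theta_0>0$, $\theta_0\in L^1(\Omega)$, $\ln\theta_0\in H$, and $0\le\theta_\Gamma\in L^2(\Gamma\times(0,T))$.*

*Then for every $\tau\ge0$ there is a weak solution with $\theta\in L^\infty(L^1)$. For $\tau$ in a bounded interval, this norm, the norms displayed in the definition, $\sqrt\tau\|\varphi_t\|_{L^2(H)}$ and $\sqrt\tau\|\lambda(\varphi)_t\|_{L^2(V^*)}$ are bounded uniformly.*

All three extra hypotheses of Theorem CK are thus removed or weakened. In three dimensions $\lambda$ may grow cubically, and this is optimal for the solution class. Indeed, if $\hat\beta=r^4$ and $\lambda=|r|^a$ with $a>3$, some $\varphi_0\in V$ has $\lambda(\varphi_0)\notin H$. Fatou's lemma then excludes $\lambda(\varphi)\in L^\infty(H)$.

**Theorem 2 (uniqueness).** *Assume (H1)–(H3), and that $\lambda(r)-Lr^2/2$ is concave on $D(\beta)$ for some $L\ge0$. (This holds if $\lambda'$ is Lipschitz.) Two weak solutions with the same data have the same $(\theta,\varphi)$ in each of the following cases:*

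*(a) $\tau>0$ or $L=0$.*

*(b) $d\le2$.*

*(c) $d=3$ and both temperatures lie in $L^q(L^p)$, where $4/q+3/p=2$ and $3/2<p\le\infty$. If $D(\beta)$ is bounded, it suffices that one of them does.*

*If $d\le2$ or $L=0$, the solutions with viscosities $\tau\in(0,1]$ and $0$ satisfy*
$$\|s^{\tau}-s^{0}\|_{L^\infty(V^*)}+\|\varphi^{\tau}-\varphi^{0}\|_{L^\infty(V^*)\cap L^2(V)}\le C\tau .$$

Case (a) follows the known method for these systems (see [BCFG, GR, Gi]), and I claim no novelty for it. The main result is that the remaining case fails.

**Theorem 3 (blow-up and non-uniqueness).** *Let $d=3$, $\tau=0$ and $0\in\Omega$. Let $\alpha,\beta,\sigma$ be as in (H1), with $\beta$ single-valued and $\pi:=\beta+\sigma'$ smooth in a neighbourhood of $0$. Then there exist*

- *$\lambda\in C^\infty(\mathbb R)$ with $\lambda''$ compactly supported, and times $0<T_0<T$,*
- *data $\theta_\Gamma=1$ and $\theta_0,\varphi_0\in C^\infty(\overline\Omega)$ with $\min\theta_0>0$ and $m_0=0$,*
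- *a source $f\in\bigcap_{m<7/2}L^m(\Omega_T)$, smooth except at the point $(0,T_0)$,*

*for which (P) has two weak solutions with different $\varphi$. They coincide and are smooth for $t<T_0$, and $(T_0-t)^{1/2}\theta(0,t)$ has a positive limit as $t\uparrow T_0$. One of them satisfies*
$$\theta\le C\big(|x|+|t-T_0|^{1/4}\big)^{-2}.\tag{1}$$
*If $\pi$ is constant near $0$, then $f\in C^\infty(\overline{\Omega_T})$ and $f=0$ near $x=0$.*

Theorem 3 covers the quartic, logarithmic and obstacle potentials with smooth $\sigma$. For these, every hypothesis of Theorem CK holds.

When $D(\beta)$ is bounded, Theorem 2(c) shows that *every* weak solution with these data blows up. The weak–strong criterion in (c) is also sharp, because (1) gives $\theta\in L^q(L^p)$ whenever $p>3/2$ and $4/q+3/p>2$.

The function $\lambda$ is constructed in the proof. I do not claim non-uniqueness for a prescribed $\lambda$, or for $f=0$.

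Obtaining non-uniqueness from self-similar expanders is an idea familiar from the harmonic map flow [GRu] and the Navier–Stokes equations [JS]. Dahne and Šverák [DS] recently realised it after blow-up for the complex Ginzburg–Landau equation, with computer assistance. Placing errors in an admissible force is as in [ABC]. The construction below is analytic.

## 2. Proof of Theorem 1

We use two standard facts.

**(F1)** Let $u\in H^1(V^*)\cap L^\infty(H)$, and let $J\in C^1(\mathbb R)$ be convex, with $J(u)$ and $J(u(0))$ integrable and $J'(u)\in L^2(V)$. Then for a.e. $t$,
$$\int_\Omega J(u(t))\le\int_\Omega J(u(0))+\int_0^t\langle u_t,J'(u)\rangle .$$
As in [AL], this follows by integrating $J(u(t))-J(u(t-h))\le J'(u(t))(u(t)-u(t-h))$, dividing by $h$, and letting $h\to0$.

**(F2)** If $\varphi\in H^2_N$, $\xi\in H$ and $\xi\in\beta(\varphi)$, then $(\xi,-\Delta\varphi)\ge0$. This holds because the Neumann heat flow decreases $\int\hat\beta$, by Jensen's inequality.

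**Approximation.** Put $\hat\beta_n=\hat\beta+r^4/n$ and $\tau_n=\tau+1/n$. Truncate $\theta_0$ and $\theta_\Gamma$ to $[1/n,n]$. Choose $\lambda_n$ with $\lambda_n(0)=\lambda(0)$, $\lambda_n'\in C_c^\infty$, $|\lambda_n'|\le|\lambda'|+1$ and $\lambda_n'\to\lambda'$ locally uniformly. Theorem CK gives a solution. We drop its index $n$ and write $u=\ln\theta$ and $\Lambda=\lambda_n(\varphi)\in H^1(H)$.

**Energy.** Test the first equation by $\theta$, using (F1) with $J=\exp$. Test the equation for $\mu$ by $\varphi_t$. The coupling terms cancel, and
$$E=\int_\Omega\big(\theta+\tfrac12|\nabla\varphi|^2+\hat\beta_n(\varphi)\big)$$
satisfies
$$E(t)+\int_0^t\big(\langle A\theta,\theta\rangle+\|\nabla\mu\|^2+\tau_n\|\varphi_t\|^2\big)\le E(0)+\int_0^t\big(\langle g,\theta\rangle+(\nabla\sigma'(\varphi),\nabla\mu)\big).$$
The last product is at most $C\|\nabla\varphi\|\|\nabla\mu\|$. Gronwall's lemma bounds the left side. Since the mean is conserved, $\varphi$ is bounded in $L^\infty(V)$.

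By (H2), $\lambda_n'(\varphi)$ is bounded in $L^\infty(L^3)$. Hence $\lambda_n'(\varphi)\theta$ is bounded in $L^2(H)$, and $\sqrt{\tau_n}\Lambda_t$ is bounded in $L^2(L^{6/5})\subset L^2(V^*)$. The equations bound $s_t$ and $\varphi_t$ in $L^2(V^*)$.

**Elliptic bounds.** Choose $c>0$ with $m_0\pm c\in D(\beta)$. The subgradient inequality gives
$$c|\xi|\le\xi(\varphi-m_0)+\max_\pm\hat\beta_1(m_0\pm c).$$
Testing the equation for $\mu$ by $\varphi-m_0$ therefore bounds $\xi$ in $L^2(L^1)$. This controls the mean of $\mu$, so $\mu$ is bounded in $L^2(V)$. By (F2), $\xi$ and $\Delta\varphi$ are then bounded in $L^2(H)$.

Next,
$$\|\nabla\Lambda\|_{L^{6/5}}\le C\|\nabla\varphi\|,\qquad \|\nabla\Lambda\|\le C\|\nabla\varphi\|_{L^6}.$$
At each time $\varphi$, and hence $\Lambda$, is uniformly bounded on a set of measure at least $|\Omega|/2$. The Sobolev–Poincaré inequality thus bounds $\Lambda$ in $L^\infty(H)\cap L^2(V)$. It bounds $\lambda_n(\varphi_0)$ in $H$ in the same way.

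**Entropy.** Let $u_k=\max(u,-k)$, a Lipschitz function of $\theta$. Test the first equation by $u_k+\Lambda$. With $J_k(r)=\int_0^r\max(r',-k)\,dr'$, (F1) gives
$$\int_0^t\langle s_t,u_k+\Lambda\rangle\ge\Big[\int_\Omega\big(J_k(u)+u\Lambda+\tfrac12\Lambda^2\big)\Big]_0^t+\int_0^t(\Lambda_t,u_k-u).$$
As $k\to\infty$ the right side tends to $\frac12\|s(t)\|^2-\frac12\|s(0)\|^2$.

We have $\nabla\theta\cdot\nabla u_k\ge0$. Since $\theta_\Gamma\ge0$, we also have $(\theta-\theta_\Gamma)u_k\ge-1-\theta_\Gamma\theta$ on $\Gamma$. The diffusion and boundary terms containing $\Lambda$ are bounded by the previous steps. Therefore
$$\|s(t)\|^2\le C+2\int_0^t\|f\|\,\|s\|,$$
and $s$ and $u$ are bounded in $L^\infty(H)$.

**Limit.** Take weakly convergent subsequences. By the Aubin–Lions lemma we may assume that $s_n\to s$ in $C([0,T];V^*)$, and that $\varphi_n\to\varphi$ in $C([0,T];H)$ and a.e.

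The sequences $\lambda_n'(\varphi_n)$ and $\lambda_n(\varphi_n)$ are bounded in $L^3(\Omega_T)$. So they converge in $L^2(\Omega_T)$ to $\lambda'(\varphi)$ and $\lambda(\varphi)$. This identifies the limit of $\lambda_n'(\varphi_n)\theta_n$. It also gives $u_n\to u$ in $L^2(V^*)$, whence $\iint u_n\theta_n\to\iint u\theta$. Maximal monotonicity of $\ln$ yields $\theta>0$ and $u=\ln\theta$.

Since $\varphi_n^3/n\to0$ in $L^2(\Omega_T)$, maximal monotonicity also yields $\xi\in\beta(\varphi)$. The remaining terms and the initial values pass to the limit directly. ∎

## 3. Proof of Theorem 2

For $v$ of mean zero let $\|v\|_*=\|\nabla\mathcal Nv\|$, where $\mathcal N$ inverts $-\Delta$ with the Neumann condition. Then
$$\|v\|^2\le\|v\|_*\|\nabla v\|.\tag{2}$$

Take two solutions with the same mean. Denote their differences, and the difference of their sources, by letters without index. Put
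$$D=\langle s,A^{-1}s\rangle+\|\varphi\|_*^2+\tau\|\varphi\|^2.$$
Test the two evolution equations by $A^{-1}s$ and $\mathcal N\varphi$. With $\lambda_i=\lambda(\varphi_i)$ and $\lambda_i'=\lambda'(\varphi_i)$, the coupling terms on the right combine to
$$\theta_1[\lambda_2-\lambda_1+\lambda_1'\varphi]+\theta_2[\lambda_1-\lambda_2-\lambda_2'\varphi]\le\tfrac L2(\theta_1+\theta_2)\varphi^2 .$$
Using the monotonicity of $\beta$, and (2) for the term with $\sigma'$, we obtain
$$\tfrac12D'+\tfrac12\|\nabla\varphi\|^2+\int_\Omega\theta\ln\frac{\theta_1}{\theta_2}\le CD+C\|g\|_{V^*}D^{1/2}+\frac L2\int_\Omega(\theta_1+\theta_2)\varphi^2.\tag{3}$$
For uniqueness it suffices to prove $D=0$.

**(a)** If $L=0$, then for $t'\le t$,
$$D(t)^{1/2}\le C\Big(D(t')^{1/2}+\int_{t'}^t\|g\|_{V^*}\Big).\tag{4}$$
If $\tau>0$, use $\int\theta_i\varphi^2\le C\|\theta_i\|_V\|\nabla\varphi\|\|\varphi\|$ and Gronwall's lemma.

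**(b)** We use Yudovich's argument [Y]. For $d\le2$ and $p\ge2$,
$$\|\theta_i\|_{L^p}\le C\sqrt p\,\|\theta_i\|_V,\qquad \|\varphi\|_{L^{2p'}}\le C\|\varphi\|^{1-1/p}\|\nabla\varphi\|^{1/p},$$
with $C$ independent of $p$. Since $\|\nabla\varphi\|$ is bounded, (2) gives
$$\int\theta_i\varphi^2\le C\sqrt p\,\|\theta_i\|_V\|\varphi\|_*^{1-1/p}\|\nabla\varphi\|.$$
Thus $D'\le p\,k(t)D^{1-1/p}$, with $k\in L^1(0,T)$ independent of $p$. It follows that $D(t)\le(\int_0^tk)^p$. Letting $p\to\infty$ gives $D=0$ as long as $\int_0^tk<1$. Finitely many repetitions cover $[0,T]$.

**(c)** Interpolation, (2) and Young's inequality give
$$\int\theta_i\varphi^2\le C\|\theta_i\|_{L^p}\|\varphi\|_*^{1-\frac3{2p}}\|\nabla\varphi\|^{1+\frac3{2p}}\le\delta\|\nabla\varphi\|^2+C_\delta\|\theta_i\|_{L^p}^qD .$$
This proves the first assertion.

If $D(\beta)$ is bounded, choose $K\ge2$ with $\ln K\ge2L(\operatorname{diam}D(\beta))^2$. Where $\theta_1\ge K\theta_2$, the integrand $\theta\ln(\theta_1/\theta_2)$ absorbs $\frac L2(\theta_1+\theta_2)\varphi^2$. Elsewhere $\theta_1+\theta_2\le(K+1)\theta_2$. So only the norm of $\theta_2$ is needed.

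**The rate.** Compare the viscosities $\tau$ and $0$, omitting $\tau\|\varphi\|^2$ from $D$. The extra term in (3) is at most $\tau\|\nabla\mu^\tau\|\|\nabla\varphi\|$. For $d\le2$,
$$\int\theta_i\varphi^2\le\delta\|\nabla\varphi\|^2+C_\delta\|\theta_i\|^4D,\qquad \|\theta_i\|^4\le C\|\theta_i\|_{L^1}^2\|\theta_i\|_V^2,$$
by the inequalities of Ladyzhenskaya and Nash. The uniform bounds of Theorem 1 and Gronwall's lemma give $\sup D+\int_0^T\|\nabla\varphi\|^2\le C\tau^2$. ∎

## 4. Three self-similar solutions

On $\mathbb R^3$ consider the system without potential:
$$\partial_t(\ln\theta+\lambda(\varphi))=\Delta\theta,\qquad\varphi_t=\Delta\mu,\qquad\mu=-\Delta\varphi-\lambda'(\varphi)\theta.\tag{5}$$

**Proposition 4.** *Given a neighbourhood of $0$ in $\mathbb R$, there are compact intervals $I\subset J$ inside it with $0\in\operatorname{int}I$, a number $\ell>0$, and a smooth $\lambda$ with $\lambda''$ compactly supported, with the following properties.*

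*(i) $\lambda(r)=\ell r$ on $I$. The function $\lambda'$ has exactly one zero in $J$, and this zero is simple.*

*(ii) System (5) has two smooth solutions $(\theta_i,\varphi_i,\mu_i)$, $i=1,2$, on $(\mathbb R^3\times\mathbb R)\setminus\{(0,0)\}$, with $\theta_i>0$ and $\varphi_i\in J$. Under $(x,t)\mapsto(ax,a^4t)$ their components are homogeneous of degrees $-2,0,-2$.*

*(iii) The two solutions coincide for $t\le0$, and $\varphi_i(\cdot,0)=0$. For $t>0$, $\varphi_1$ takes values in a compact subset of $\operatorname{int}I$, whereas $\varphi_2(0,t)\notin I$.*

We construct one shrinking and two expanding radial profiles. In each we prescribe $\lambda'(\varphi)$ as a function of the radius, equal to a common constant outside a ball. At the end we recover $\lambda$, using that the profiles are monotone where this function is not constant.

### 4.1 The profile equations

Let $\varepsilon>0$. Put $\kappa=1$ for $t<0$ and $\kappa=-1$ for $t>0$. Set
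$$\rho=\varepsilon(4|t|)^{1/4},\quad r=|x|/\rho,\qquad\theta=\varepsilon^4\rho^{-2}\Theta(r),\quad\varphi=\varepsilon^2\Phi(r),\quad\mu=\varepsilon^2\rho^{-2}M(r).\tag{6}$$
With $p(r)=\varepsilon^2\lambda'(\varepsilon^2\Phi(r))$, system (5) becomes
$$\Delta\Theta=\kappa\Big(2+\frac{r\Theta'}\Theta+rp\Phi'\Big),\qquad\Delta M=\kappa\varepsilon^4r\Phi',\qquad M=-\Delta\Phi-p\Theta.\tag{7}$$
We solve this by setting $\Theta=\omega/r$, $\Phi'=\kappa Q/r^2$ and $M=G-\varepsilon^4F/r$, where
$$
\begin{aligned}
\omega''&=\kappa r\,(r\omega)'/\omega+pQ,&\qquad F'&=rQ,\\
Q'&=-\kappa r\,(rG-\varepsilon^4F+p\omega),& G'&=\varepsilon^4Q .
\end{aligned}\tag{8}
$$
System (8) also makes sense at $\varepsilon=0$. Its state vector is $Z=(\omega,\omega',Q,F,G)$. We always normalise
$$\Phi(r)=-\kappa\int_r^\infty Q(y)\,y^{-2}\,dy.\tag{9}$$

Let $p$ be a prescribed smooth even function. For $a>0$ and $G_0\in\mathbb R$ there is a unique local *regular solution*, with
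$$\Theta(0)=a,\qquad G(0)=G_0,\qquad Q(0)=F(0)=0.$$
It gives smooth radial functions on a ball, and it depends smoothly on $a$, $G_0$, $\varepsilon$ and on parameters in $p$. This is the usual Picard iteration for (7) in the form $w'(r)=r^{-2}\int_0^ry^2\Delta w\,dy$, followed by elliptic regularity. For a regular solution,
$$Q(r)=-\kappa\int_0^ry^2(M+p\Theta)\,dy.\tag{10}$$

In terms of $W=r\omega=r^2\Theta$, the equation for $\omega$ reads
$$W''-\Big(\frac{\kappa r^3}W+\frac2r\Big)W'+\frac{2W}{r^2}=rpQ.\tag{11}$$

### 4.2 Two ODE lemmas

**Lemma 5.** *Let $\kappa=-1$ and $p=0$. The regular solution $W_a$ is global and positive for $r>0$. Moreover $W_a'=O(r^{-5})$, $W_a\to a^2A_1$ and $\partial_aW_a\to2aA_1$ as $r\to\infty$, for a constant $A_1>0$.*

*Proof.* Since $W_a(r)=a^2W_1(r/\sqrt a)$, it suffices to treat $W=W_1$.

From $\Theta''+(2/r+r/\Theta)\Theta'=-2$ we get $\Theta'<0$. Also
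$$r^2\Theta'=-\tfrac23r^3-\int_0^ry^3(\ln\Theta)'\,dy.$$
If $\Theta$ tended to $0$ at a finite radius, the right side would tend to $+\infty$. So the solution is global.

Suppose $W'>0$ everywhere. Then $\omega$ is positive and concave, so $\omega'\ge0$. This gives $\omega''\le-r$, which is impossible. By (11), $W''<0$ at every zero of $W'$. Hence $W'<0$ for large $r$, and $W$ is bounded.

For large $r$, (11) now gives $(-W')'\le2W/r^2$, so $W'$ is bounded. The positive function $w=-W'/W$ satisfies
$$w'=-\Big(\frac{r^3+W'}W-\frac2r\Big)w+\frac2{r^2}\le-cr^3w+\frac2{r^2}.$$
Thus $w=O(r^{-5})$, and $W$ has a positive limit. ∎

Call $n$ *tempered* if $n,n',n''$ grow at most polynomially.

**Lemma 6.** *Consider $n'''+\kappa yn=h(y)$, with $h$ continuous.*

*(i) If $h=O(y^{-a})$ as $y\to\infty$, where $a\ge0$, then every tempered solution satisfies $n^{(i)}=O(y^{-a-1+i/3})$ for $i=0,1,2$.*

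*(ii) Let $h$ be bounded on $[0,\infty)$. There is exactly one tempered solution with prescribed $n(0)$ if $\kappa=1$, and with prescribed $n(0),n''(0)$ if $\kappa=-1$. Its $C^2_b$ norm is bounded by a constant times $\|h\|_\infty$ plus the size of the data.*

*(iii) Let $K(y)=\int_0^\infty e^{-\eta^4/4}\cos(y\eta)\,d\eta$. For $\kappa=1$, the solution in (ii) satisfies*
$$K(0)n''(0)+K''(0)n(0)=-\int_0^\infty hK .$$
*Moreover $q_0:=K(0)^{-1}\int_0^\infty K$ is positive.*

*Proof.* Put $Y=y^{a+1}(n,\,y^{-1/3}n',\,y^{-2/3}n'')$ and $t=\frac34y^{4/3}$. Then
$$\dot Y=(B+O(1/t))Y+(0,0,y^ah),$$
where $B$ is a constant matrix whose eigenvalues are the cube roots of $-\kappa$.

No eigenvalue is imaginary. By the roughness theorem [Co], the homogeneous system has an exponential dichotomy on a half-line, with the same stable dimension as $B$. This dimension is $1$ for $\kappa=1$ and $2$ for $\kappa=-1$. So there is a bounded solution $Y$, controlled by the forcing, and every tempered solution differs from it by an exponentially decaying one. This proves (i).

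For (ii) it remains to show that a decaying homogeneous solution with zero data vanishes. If $\kappa=1$, multiplication by $n$ gives $\frac12n'(0)^2+\int_0^\infty yn^2=0$. If $\kappa=-1$, the solution with $(n,n',n'')(0)=(0,1,0)$ has nonnegative Taylor coefficients, so it does not decay.

For (iii), $K$ is an even Schwartz function with $K'''=yK$. Multiply the equation by $K$ and integrate by parts. Fourier inversion gives $\int_0^\infty K>0$. ∎

### 4.3 Exterior solutions

The exterior parameters are $j,b\in\mathbb R$ and, if $\kappa=-1$, also $c\in\mathbb R$ and $k\in[-\frac12,\frac12]$. If $\kappa=1$ we put $c:=q_0j$.

**Lemma 7.** *Fix a sufficiently large $X$, and then a compact set of parameters. For small $\varepsilon>0$, system (8) with $p\equiv\varepsilon j$ has a solution on $[X,\infty)$, with $\omega>0$, having the following properties.*

*(a) $Z(X)$ is continuous in the parameters. As $\varepsilon\to0$, uniformly in the parameters, $Q$ stays bounded on $[X,\infty)$, $Q\to c$ locally uniformly, and*
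$$Z(X)\to\big(\omega^0(X),\ (\omega^0)'(X),\ c,\ b+cX^2/2,\ 0\big).\tag{12}$$
*Here $W^0=r\omega^0$ solves (11) with $p=0$, $W^0\to1$, and $(W^0)'=O(r^{-2})$. For $\kappa=1$, $\omega^0$ is a single function $\omega_+$. For $\kappa=-1$, it depends only on $k$, and smoothly.*

*(b) The functions $r^2\Theta$, $r^2M$ and $\Phi$ are smooth functions of $z=-\kappa r^{-4}$ up to $z=0$. Their Taylor series at $z=0$ depend only on $\varepsilon$ and $j$, and have constant terms $1$, $-\varepsilon j$ and $0$.*

*Proof.* **Construction.** Work in the unit ball of the space of continuous functions $v$ on $[X,\infty)$ with norm $\sup r^2|v|$. Given $v$, put $W=1-\int_r^\infty v$, so that $|W-1|\le1/r$. Let $n$ be the tempered solution on $[0,\infty)$ of
$$n'''+\kappa yn=-\kappa j\,W\big(\max(y/\varepsilon,X)\big),\qquad n(0)=-\varepsilon^2b,$$
with $n''(0)=c$ if $\kappa=-1$. Define
$$u(r)=\varepsilon^{-2}n(\varepsilon r),\qquad Q=u'',\qquad F=ru'-u,\qquad G=\varepsilon^4u'.$$
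Then the equations for $Q,F,G$ in (8) hold on $[X,\infty)$. Equation (11) becomes
$$v'-\kappa r^3v=\mathcal G(v):=\kappa r^3\Big(\frac1W-1\Big)v+\frac{2v}r-\frac{2W}{r^2}+\varepsilon jr\,n''(\varepsilon r).\tag{13}$$

Measure $\mathcal G$ in the norm $\sup|\mathcal G|/r$. By Lemma 6(ii), its size and its Lipschitz constant on the ball are at most $C/X+C'\varepsilon$. Here $C$ is absolute and $C'$ depends on the parameter set. Write (13) as
$$v(r)=-\int_r^\infty e^{(r^4-y^4)/4}\mathcal G\,dy\qquad(\kappa=1),$$
$$v(r)=kX^{-2}e^{(X^4-r^4)/4}+\int_X^re^{(y^4-r^4)/4}\mathcal G\,dy\qquad(\kappa=-1).$$
For $X\ge2$ both integral operators have norm at most $2$; for the second, compare with the supersolution $2r^{-2}$. So we have a contraction of the ball for large $X$ and small $\varepsilon$.

**Proof of (a).** The fixed point is continuous in the parameters. It lies within $O(\varepsilon)$ of the fixed point obtained by deleting the last term of (13), which is smooth in $k$.

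We have $Q(r)=n''(\varepsilon r)$, $F(X)=b+\int_0^Xr\,n''(\varepsilon r)\,dr$ and $G(X)=\varepsilon^3n'(\varepsilon X)$. The function $n$ is bounded in $C^2_b$, and $n'''$ is locally bounded, uniformly in $\varepsilon$. For $\kappa=1$, Lemma 6(iii) and dominated convergence give $n''(0)\to q_0j$. This proves (a).

**Proof of (b).** Fix $\varepsilon$. The equations for $u$ and $W$ are
$$\varepsilon^4ru+pW=-\kappa u''',\qquad \omega(\omega''-pu'')=\kappa rW'.$$
Substitute formal series $W=\sum a_iz^i$ and $ru=\sum b_iz^i$, with $a_0=1$. This gives
$$\sum(\varepsilon^4b_i+pa_i)z^i=-z\sum(4i+1)(4i+2)(4i+3)\,b_iz^i,$$
$$4\sum i\,a_iz^i=z\Big(\sum a_iz^i\Big)\sum(4i+1)(4i+2)(a_i-pb_i)z^i .$$
These relations determine $b_0,a_1,b_1,\dots$ in turn, and they do not involve $\kappa$. By Borel's lemma, choose smooth functions $\hat W$ and $r\hat u$ of $z$ with these Taylor series. They solve the equations up to errors that decay, with all derivatives, faster than any power of $r$. Put $\hat v=\hat W'=O(r^{-5})$.

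Suppose that $v-\hat v=O(r^{-a-1})$; this is true for $a=1$. Then $W-\hat W=O(r^{-a})$, and Lemma 6(i) gives $(u-\hat u)''=O(r^{-a-1/3})$. Subtracting the two versions of (13),
$$(v-\hat v)'-\kappa r^3(v-\hat v)=O(r^{1-a}).$$
Hence $v-\hat v=O(r^{-a-2})$.

By induction, $W-\hat W$ and $u-\hat u$ decay faster than any power. The equations give the same for all their derivatives. This proves (b) for $r^2\Theta=W$ and $r^2M=\varepsilon^4ru$. Finally, $r^3u''$ is a smooth function $S(z)$ whose Taylor series depends only on $\varepsilon$ and $j$, and (9) reads $\Phi=\frac14\int_0^zS$. ∎

Let $a_*=A_1^{-1/2}$. We now fix $X\ge2$ so large that Lemma 7 holds and $r^2|W_{a_*}'|\le\frac14$ on $[X,\infty)$.

**Matching principle.** A global profile is a zero of the *mismatch*, the difference at $r=X$ between the regular and the exterior state vectors. We will have five free parameters. As $\varepsilon\to0$, the mismatch converges locally uniformly to a smooth map. If that map has a zero with invertible derivative, then by Brouwer degree the mismatch has zeros for all small $\varepsilon$, converging to that one.

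### 4.4 The shrinking profile

Let $\kappa=1$ and write
$$\mathcal L\omega=\omega''-r-r^2\omega'/\omega .$$
The first equation of (8) is $\mathcal L\omega=pQ$.

**Step 1: $\omega_+$ extends to $[0,\infty)$, with $\omega_+>0$ and $\omega_+'<0$.** If $W'\le0$ at some point, then (11) makes $W'$ negative and decreasing from there on. This contradicts $W'\to0$. So $W'>0$, and hence $\omega_+''>0$, wherever the solution exists. As $\omega_+\to0$ at infinity, we get $\omega_+'<0$. Then $0<\omega_+''<r$, so the solution continues to $r=0$.

Put $\zeta_0=(\omega_+(X),\omega_+'(X))$.

**Step 2: strict supersolutions.** Fix a smooth function $e$ on $[0,\infty)$ with
$$e=r^3\text{ near }0,\qquad e>0\text{ on }(0,X),\qquad e'<0\text{ on }(X-1,X),\qquad e=0\text{ on }[X,\infty).$$
Consider the equation $\mathcal L\omega=-\nu e$. Let $\omega_1$ be its regular solution with $\omega_1(0)=0$ and $\omega_1'(0)=1$. Let $\omega_2$ be its solution with Cauchy data $\zeta\in\mathbb R^2$ at $X$.

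For $\nu=0$ we have $\omega_1'\ge1$ and $0\le\omega_1''\le r+r\omega_1'$. So $\omega_1$ exists on $[0,X]$, and $\omega_1-\omega_+$ has positive derivative and changes sign in $(0,X)$. Fix $\nu>0$ so small that the same holds for $\omega_1-\omega_2$, for all $\zeta$ near $\zeta_0$.

Let $\Sigma$ be smooth and convex, with $\Sigma(y)=\max(y,0)$ for $|y|\ge1$. Define the smoothed minimum
$$\omega_\zeta=\omega_1-\delta\,\Sigma\big((\omega_1-\omega_2)/\delta\big).$$
For small $\delta>0$ it is positive on $(0,X]$, equals $\omega_1$ near $0$, and equals $\omega_2$ near $X$. In the transition zone,
$$\omega_\zeta=\omega_i+O(\delta),\qquad\omega_\zeta'=(1-\Sigma')\omega_1'+\Sigma'\omega_2',\qquad\omega_\zeta''\le(1-\Sigma')\omega_1''+\Sigma'\omega_2''.$$
Thus $\mathcal L\omega_\zeta\le-\nu e+O(\delta)$ there. Fix $\delta$ so that $\mathcal L\omega_\zeta<0$ on $(0,X)$.

**Step 3: the coefficient.** On $(0,X]$ define
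$$Q_\zeta(r)=\Big(-2\int_0^ry\,\omega_\zeta\,\mathcal L\omega_\zeta\,dy\Big)^{1/2},\qquad p_\zeta=\frac{\mathcal L\omega_\zeta}{Q_\zeta},$$
and put $p_\zeta=0$ for $r\ge X$.

Near $0$, the function $Q_\zeta/r^3$ is smooth, even and positive. So $p_\zeta$ is smooth, even, and negative on $[0,X)$. Just to the left of $X$ we have $p_\zeta=-\nu e/Q_\zeta$, so $p_\zeta'>0$ there.

By construction $Q_\zeta'=-rp_\zeta\omega_\zeta$. Hence $(\omega_\zeta,Q_\zeta)$ is the regular solution of (8) for $\varepsilon=0$, $p=p_\zeta$, $a=1$ and $G_0=0$.

**Step 4: matching.** Take $p=\varepsilon j+p_\zeta$ and $a=1$, with parameters $(\zeta,G_0,j,b)$. At $\varepsilon=0$, by (12):

- the last component of the mismatch is $G_0$;
- when $G_0=0$, its first two components are $\zeta-\zeta_0$;
- $j$ and $b$ enter only the third and fourth components, through $-q_0j$ and $-b-q_0jX^2/2$.

So there is a zero with invertible derivative, at which $j=Q_{\zeta_0}(X)/q_0>0$. The matching principle gives a global profile $\Phi_s$ for small $\varepsilon$. Its coefficient is $p_s=\varepsilon j_\varepsilon+p_{\zeta_\varepsilon}$, where $j_\varepsilon$ has a positive limit. By Step 3, for small $\varepsilon$ the function $p_s$ has exactly one zero on $[0,\infty)$, and this zero is simple.

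### 4.5 The expanding profiles

Let $\kappa=-1$ and use the same $j=j_\varepsilon$. Fix a smooth $\chi\ge0$ with $\chi=1$ near $0$ and support in $[0,X)$. Take $p=\varepsilon j_\varepsilon+\gamma\chi$, with parameters $(a,k,G_0,b,c)$.

First let $\varepsilon=\gamma=0$. By the choice of $X$, the function $W_{a_*}'$ is the fixed point of Lemma 7 for $k_*=X^2W_{a_*}'(X)$. So the mismatch vanishes at $(a_*,k_*,0,0,0)$.

Both $\partial_aW_a$ and $\partial_kW^0$ solve the linearisation of (11) at $W_{a_*}$. The first has a nonzero limit at infinity, by Lemma 5. The second tends to $0$, and it is nontrivial because its derivative at $X$ is $X^{-2}$. Their Cauchy data at $X$ are therefore independent.

The first two components of the mismatch depend only on $(a,k)$, the last is $G_0$, and $b,c$ enter as in (12). So the derivative is invertible.

By the implicit function theorem, a zero with invertible derivative persists at $\varepsilon=0$ for some small fixed $\gamma=\gamma_0>0$. It has $G_0=0$. The matching principle now gives two global profiles for small $\varepsilon$: $\Phi_1$ for $\gamma=0$, and $\Phi_2$ for $\gamma=\gamma_0$. Let $p_2$ be the coefficient of the second.

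### 4.6 Proof of Proposition 4

Let $\varepsilon\to0$. By (10) and Lemma 7(a), for each profile $Q/r^3$ converges uniformly on bounded intervals, and $Q$ stays bounded. By (9), $\Phi$ converges uniformly on $[0,\infty)$. The limits are as follows.

- For $\Phi_s$, we have $Q/r^3>0$. The limit is negative and strictly increasing to $0$.
- For $\Phi_1$, we have $Q=0$. The limit is $0$.
- For $\Phi_2$, we have $Q'=\gamma_0r\chi\omega$, so $Q/r^3>0$. The limit is positive and strictly decreasing to $0$.

Put $I_0=[\Phi_s(X),\Phi_2(X)]$ and $J_0=[\Phi_s(0),\Phi_2(0)]$. For small $\varepsilon$ it follows that:

- $\Phi_s'>0>\Phi_2'$ on $(0,2X]$, and $\Phi_s''(0)>0>\Phi_2''(0)$;
- $\Phi_s$ and $\Phi_2$ map $[X,\infty)$ into $I_0$;
- the closure of the range of $\Phi_1$ lies in $\operatorname{int}I_0$.

We may therefore define $P$ on $J_0$ by
$$P=\varepsilon j_\varepsilon\text{ on }I_0,\qquad P(\Phi_s(r))=p_s(r),\quad P(\Phi_2(r))=p_2(r)\quad(0\le r\le X).$$
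This function is smooth across $\partial I_0$, since the two profiles have nonzero derivative at $X$. It is smooth up to $\partial J_0$, since smooth even functions are smooth functions of $r^2$ and $\Phi''(0)\ne0$. It has exactly one zero, which is simple.

Extend $P$ smoothly to $\mathbb R$ with compact support, and set
$$\lambda(r)=\varepsilon^{-2}\int_0^rP(y/\varepsilon^2)\,dy,\qquad I=\varepsilon^2I_0,\qquad J=\varepsilon^2J_0,\qquad\ell=j_\varepsilon/\varepsilon.$$
Since $J_0$ stays bounded, $J$ lies in the given neighbourhood for small $\varepsilon$. Fix such an $\varepsilon$.

Define the $i$-th solution by (6), using the shrinking profile for $t<0$ and the $i$-th expanding profile for $t>0$. For both signs of $t$,
$$z=4\varepsilon^4t/|x|^4,\qquad\theta=\varepsilon^4|x|^{-2}\,r^2\Theta,\qquad\mu=\varepsilon^2|x|^{-2}\,r^2M .$$
By Lemma 7(b), the two halves join smoothly across $t=0$ for $x\ne0$, with $\theta(x,0)=\varepsilon^4|x|^{-2}$ and $\varphi(x,0)=0$. All assertions follow. ∎

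## 5. Proof of Theorem 3

Apply Proposition 4 to a neighbourhood of $0$ on which $\beta$ is single-valued and $\pi$ is smooth. We place the singular time at $t=0$ and translate at the end.

Write $[x,t]=|x|+|t|^{1/4}$. By homogeneity, $\theta_i\ge c[x,t]^{-2}$ and
$$|\partial_t^l\nabla^k\theta_i|+|\partial_t^l\nabla^k\mu_i|\le C[x,t]^{-2-4l-k},\qquad|\partial_t^l\nabla^k\varphi_i|\le C[x,t]^{-4l-k}.\tag{14}$$

**Step 1: inserting the potential.** Let $r_*$ be the simple zero of $\lambda'$ in $J$. Then
$$h=\frac{\pi-\pi(r_*)}{\lambda'}$$
is smooth on $J$. Put $\theta_i^\sharp=\theta_i+h(\varphi_i)$ and $\mu_i^\sharp=\mu_i+\pi(r_*)$. Then, exactly,
$$\partial_t\varphi_i=\Delta\mu_i^\sharp,\qquad\mu_i^\sharp=-\Delta\varphi_i+\pi(\varphi_i)-\lambda'(\varphi_i)\theta_i^\sharp.\tag{15}$$

Choose $R$ so small that $\overline{B_{2R}}\subset\Omega$ and $\theta_i^\sharp\ge\theta_i/2$ for $[x,t]\le3R$. In that region the entropy equation holds with the source
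$$f_i=\partial_t\ln\big(1+h(\varphi_i)/\theta_i\big)-\Delta h(\varphi_i).$$
By (14),
$$|f_i|\le C[x,t]^{-2},\qquad|\partial_tf_i|\le C[x,t]^{-6}.\tag{16}$$
If $\pi$ is constant on $J$, then $h=0$ and this source vanishes.

**Step 2: localisation.** For $x\ne0$ let $\psi_i=\int_0^t\mu_i^\sharp\,dt'$. Then $\Delta\psi_i=\varphi_i$. Take $\chi_0\in C_c^\infty(B_{2R})$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $B_R$. For $|x|>R/2$ put
$$\tilde\psi_i=\chi_0\psi_i+(1-\chi_0)(\pi(0)-\ell)\,t,$$
$$\tilde\varphi_i=\Delta\tilde\psi_i,\qquad\tilde\mu_i=\partial_t\tilde\psi_i,\qquad\tilde\theta_i=\ell^{-1}\big(\pi(\tilde\varphi_i)-\Delta\tilde\varphi_i-\tilde\mu_i\big).$$
At $t=0$ we have $\tilde\varphi_i=0$ and $\tilde\theta_i=\chi_0\theta_i^\sharp+1-\chi_0>0$. So there is $t_0\in(0,R^4)$ such that $\tilde\varphi_i$ stays in a compact subset of $\operatorname{int}I$ and $\tilde\theta_i>0$, for $|x|>R/2$ and $|t|\le t_0$.

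By (15), the new triple agrees with $(\theta_i^\sharp,\varphi_i,\mu_i^\sharp)$ on $R/2<|x|<R$. Glue them, and from now on call the result $U_i=(\theta_i,\varphi_i,\mu_i)$.

Each $U_i$ satisfies both equations (15) in $\Omega$. It is constant near $\Gamma$, with $\theta_i=1$, so the boundary conditions hold with $\theta_\Gamma=1$. Define $f_i$ on all of $\Omega$ by the entropy equation. It is smooth away from $(0,0)$, the bounds (14) and (16) remain valid, and $f_1=f_2$ for $t\le0$. In particular $f_i\in L^m$ for every $m<7/2$, and $f_i\in L^\infty(V^*)$.

If $am>3$, then $\|[\cdot,t]^{-a}\|_{L^m(\Omega)}\le C|t|^{(3/m-a)/4}$. Hence
$$\|\theta_i\|_V+\|\mu_i\|_V\le C|t|^{-3/8},\qquad\|\Delta\varphi_i\|\le C|t|^{-1/8},$$
$$\|\partial_t\nabla\varphi_i\|+\|\partial_tf_i\|_{L^{6/5}}\le C|t|^{-7/8}.\tag{17}$$
Integrating the last bound from $t=0$ gives
$$\|\nabla\varphi_i\|+\|f_1-f_2\|_{V^*}\le C|t|^{1/8}.\tag{18}$$

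By dominated convergence, $\ln\theta_i$ and $\varphi_i$ are continuous in $H$ across $t=0$. So $U_i$, with $\xi_i=\beta(\varphi_i)$, is a weak solution on $(-t_0,t_0)$ with source $f_i$. Its mean is zero, and its data at $t=-t_0$ are smooth.

We take $f=f_2$, and $U_2$ is the first solution. It has the stated blow-up rate and satisfies (1).

**Step 3: a second solution with the same source.** On $(0,t_0)$ consider (P) with the *linear* function $\lambda_0(r)=\ell r$, source $f_2$, and initial data $(\theta_2(\cdot,0),0)$. The initial temperature is comparable to $|x|^{-2}$, so (H3) holds. Theorem 1 gives a weak solution $U=(\theta,\varphi,\mu,\xi)$. We show that $\varphi$ takes values in $I$ for a short time.

For $t>0$, $\varphi_1$ stays in a compact subset of $\operatorname{int}I$. Thus $U_1$ solves the same problem with $\lambda_0$, but with source $f_1$. Put $w=\varphi-\varphi_1$. By (4) and (18),
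$$\|w(t)\|_*\le Ct^{9/8}.\tag{19}$$

Next apply (4) to $U(\cdot+\eta)$ and $U$, and call the corresponding distance $D_\eta$. By (17), $f_2\in W^{1,1}(V^*)$. So $D_\eta(t)\le C(D_\eta(t')+\eta^2)$ for $0<t'<t$. Average over $t'\in(0,t)$. Since $s_t,\varphi_t\in L^2(V^*)$, we obtain $D_\eta(t)\le C\eta^2/t$. Letting $\eta\to0$ and using the equations, for a.e. $t$,
$$\|\theta(t)\|_V+\|\nabla\mu(t)\|\le Ct^{-1/2}.$$

Test the equation for $\mu$ by $-\Delta\varphi$ and use (F2). Since $\|\nabla\varphi\|$ is bounded,
$$\|\Delta\varphi\|^2\le\big(\|\nabla\mu\|+\ell\|\nabla\theta\|+C\|\nabla\varphi\|\big)\|\nabla\varphi\|\le Ct^{-1/2}\|\nabla\varphi\|.\tag{20}$$
In particular $\|\Delta w\|\le Ct^{-1/4}$. By (19),
$$\|\nabla w\|\le\|w\|_*^{1/3}\|\Delta w\|^{2/3}\le Ct^{5/24}.$$
Together with (18), this gives $\|\nabla\varphi\|\le Ct^{1/8}$. Inserting this in (20) improves the bound to $\|\Delta w\|\le Ct^{-3/16}$. Agmon's inequality now gives
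$$\|w\|_{L^\infty}\le C\|\nabla w\|^{1/2}\|\Delta w\|^{1/2}\le C\|w\|_*^{1/6}\|\Delta w\|^{5/6}\le Ct^{\frac3{16}-\frac5{32}}=Ct^{1/32}.$$

Hence there is $t_1>0$ such that $\varphi\in I$ a.e. on $\Omega\times(0,t_1)$. There $\lambda(\varphi)=\lambda_0(\varphi)$ and $\lambda'(\varphi)=\ell$, so $U$ solves (P) with the original $\lambda$ and the source $f_2$.

Join $U_2$ on $(-t_0,0]$ to $U$ on $(0,t_1)$. The functions $s$ and $\varphi$ are continuous in $V^*$ at $t=0$. The result is therefore a weak solution with the same initial data, boundary data and source as $U_2$.

For $0<t<t_1$ its phase lies in $I$, whereas $\varphi_2(\cdot,t)$ lies outside $I$ in a neighbourhood of $x=0$. The two solutions are different. Translating time, with $T_0=t_0$ and $T=t_0+t_1$, completes the proof. ∎

## References

- [ABC] D. Albritton, E. Brué, M. Colombo, *Non-uniqueness of Leray solutions of the forced Navier–Stokes equations*, Ann. of Math. 196 (2022).
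- [AL] H. W. Alt, S. Luckhaus, *Quasilinear elliptic-parabolic differential equations*, Math. Z. 183 (1983).
- [BCFG] E. Bonetti, P. Colli, M. Fabrizio, G. Gilardi, *Global solution to a singular integro-differential system related to the entropy balance*, Nonlinear Anal. 66 (2007), 1949–1979.
- [BF] A. Brunk, M. Fritz, *Generalised dissipative solutions for a non-isothermal phase-field system: existence, weak–strong uniqueness, and long-time behaviour*, arXiv:2608.26297.
- [CK] P. Colli, S. Kurima, *Global existence for a phase separation system deduced from the entropy balance*, Nonlinear Anal. 190 (2020); arXiv:1901.10158.
- [Co] W. A. Coppel, *Dichotomies in Stability Theory*, Lecture Notes in Math. 629, Springer, 1978.
- [DS] J. Dahne, V. Šverák, *Non-uniqueness for the complex Ginzburg–Landau equation*, arXiv:2609.08985.
- [GGKT] M.-H. Giga, Y. Giga, N. Kajiwara, K. Tsuda, *Remarks on temperature-dependent Cahn–Hilliard equations*, arXiv:2610.13140.
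- [Gi] M. Girotti, *Time relaxation of a phase-field model with entropy balance*, arXiv:1107.3485.
- [GR] G. Gilardi, E. Rocca, *Well-posedness and long-time behaviour for a singular phase field system of conserved type*, IMA J. Appl. Math. 72 (2007), 498–530.
- [GRu] P. Germain, M. Rupflin, *Selfsimilar expanders of the harmonic map flow*, arXiv:1010.6259.
- [JS] H. Jia, V. Šverák, *Are the incompressible 3d Navier–Stokes equations locally ill-posed in the natural energy space?*, J. Funct. Anal. 268 (2015).
- [K] S. Kurima, *Nonlocal to local convergence of singular phase field systems of conserved type*, arXiv:2208.12698.
- [Y] V. I. Yudovich, *Non-stationary flows of an ideal incompressible fluid*, Zh. Vychisl. Mat. i Mat. Fiz. 3 (1963).
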